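\documentclass{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}_{\mathrm{spec}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\gge}{\succcurlyeq}

\title{Symmetric square $L$-functions on $\mathrm{GL}_3$ without stationary phase}
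\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linn recently evaluated the twisted first moment of symmetric square $L$-functions on $\GL_3$ over a short spectral window. We give a much shorter proof of this theorem, with a better error term. Stationary phase and Bessel function asymptotics are replaced by two identities for the kernels of the Kuznetsov formula: a recurrence in the spectral parameter, and a factorization which shows that the long element kernel defines a bounded operator on $L^2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Twisted moments in the spectral aspect}
Let $\CB$ be the set of cuspidal automorphic representations generated by Hecke--Maass forms for $\SL_3(\Z)$. A ball of radius $T^\delta$ around a generic spectral parameter of size $T$ has spectral volume about $T^{3+2\delta}$, and the symmetric square $L$-functions in this family have conductor about $T^6$. Their first moment lies just beyond the range in which the long Weyl element of the Kuznetsov formula can be ignored. Linn \cite{Li26} obtained an asymptotic formula for it, and we prove that result in the following form.

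\begin{thm}\label{thm:main}
Let $0<\delta<\frac16$ and $0<\kappa<\frac13-2\delta$. There is $\eta>0$ such that for $\tilde\mu$ in generic position \eqref{eq:generic}, $T=\|\tilde\mu\|$, $h$ as in Definition \ref{def:h}, and positive integers $m_1,m_2\le T^\eta$,
\[
 \sum_{\pi\in\CB}\overline{A_\pi(m_1,m_2)}L(1/2,\pi,\sym)\frac{h(\mu_\pi)}{\CN(\pi)}
 =\delta_{\substack{m_1=\square\\ m_2=\square}}\frac{\zeta(3/2)}{192\pi^5}\frac{\vol(h)}{(m_1^2m_2)^{1/4}}+O(T^{3-\kappa}).
\]
Here $\CN(\pi)$ and $\vol(h)$ are defined in Sections \ref{sec:norm} and \ref{sec:test}.
\end{thm}

This contains \cite[Theorem 1]{Li26}, with $\delta_0=1/6$ and $A_0=1$. The argument there gives $\kappa<1/240$, and it needs $h$ to be holomorphic with prescribed zeros, which we do not assume. The applications in \cite{Li26} to non-vanishing and to lower bounds for moments use only the asymptotic formula, so we do not repeat them.

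The level aspect was treated earlier by Blomer and Comtat \cite{BC25}. Linn's analysis of the integral transforms builds on that of Blomer and Buttcane \cite{BB20}. We keep the outline of \cite{Li26}: an approximate functional equation, the Kuznetsov formula, Poisson summation in one variable, and a reduction of the exponential sums to Ramanujan sums. We use no lemma of \cite{Li26} and no estimate for the transforms from \cite{BB20}. The results we quote are the Kuznetsov formula, the analytic continuation of the $L$-function, and standard bounds for normalizing factors and Hecke eigenvalues.

\subsection{Main ideas and sketch}
In this sketch we take $m_1=m_2=1$ and ignore small powers of $T$. The hardest part of the moment is the average over $\mu$ of
\[
 T^{-3/2}\sum_{c\asymp T^3}\sum_{D_1,D_2}\frac{S(c^2,1,1,1;D_1,D_2)}{D_1D_2}K\Big(\frac{c^2D_2}{D_1^2},\frac{D_1}{D_2^2},\mu\Big),
\]
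where $K$ is the long element kernel. We need to bound this by a negative power of $T$.

The first task is to restrict the moduli to $D_1\ll T^2$ and $D_2\ll1$. In \cite[Lemmas 8 and 9]{BB20} and \cite{Li26} this is done case by case, using integrals of products of Bessel functions. We use instead an analogue of $J_\nu(x)=\frac{x}{2\nu}(J_{\nu-1}(x)+J_{\nu+1}(x))$. It shifts $\mu$, gains a factor $(y_1^2y_2)^{1/3}/T^2$, and amounts to Lagrange interpolation at three points (Lemma \ref{lem:trunc}). Difference equations of this shape are known for Whittaker functions from the theory of the Toda chain \cite{Bab03,DE15}.

Poisson summation in $c$ then leaves a bounded number of sums
\[
 T^{-3/2}\sum_{D\ll T^2}\rho(D)I(D),\qquad I(x)=\int_{v\asymp T}K(v^2,x,\mu)e(-kv)\dd v,
\]
where $\rho(D)$ is bounded on average. The main technical step of \cite{Li26} is a pointwise bound for $I(D)$, proved by two-dimensional stationary phase. But a mean square bound is enough. Blomer and Leung \cite{BL24} observed that $K$ is a convolution of two Voronoi kernels and an additive character. By Plancherel's theorem it is therefore the kernel of a bounded operator on $L^2(\R^+)$ (Lemma \ref{lem:L2}), and so $\int|I(x)|^2\dd x\ll1$. Cauchy--Schwarz now suggests the bound $T^{-1/2}$ for the sum. Large values of $\rho$ at nearly square moduli reduce this to $T^{-1/3}$. The long element term was also estimated as a bilinear form, for a different purpose, in \cite{Yo16,BB19}.

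Neither step is disturbed by the oscillation of the archimedean root number. Hence one estimate covers both halves of an ordinary balanced approximate functional equation.

\subsection{Setup and notation}

\subsubsection{Satake and spectral parameters}
Put $\Lambda_c=\{\mu\in\C^3:\sum\mu_j=0,\ |\Re\mu_j|\le c\}$. The Weyl group $\CW=S_3$ permutes the coordinates. The Langlands parameter $\mu_\pi$ lies in $\Lambda_{1/2}$ and satisfies $\{-\mu_j\}=\{\overline{\mu_j}\}$. We fix $0<c_1<c_2$ and take $\tilde\mu\in\Lambda_0$, with $T=\|\tilde\mu\|$ large, in generic position:
\begin{equation}\label{eq:generic}
 c_1T\le|\tilde\mu_j|,\ |\tilde\mu_i-\tilde\mu_j|\le c_2T\qquad(i\ne j).
\end{equation}
(Nothing is lost by assuming $\Re\tilde\mu=0$. If $\|\Re\tilde\mu\|>T^{2\delta}$, then $h$ is negligible on the spectrum, and otherwise $\tilde\mu$ can be replaced by $i\Im\tilde\mu$.) Write $\dist(\mu)=\min_{w\in\CW}\|w\mu-\tilde\mu\|$. If $\mu_\pi\notin\Lambda_0$, two of its coordinates have the same imaginary part. If $\pi$ is self-dual, one coordinate is zero. In both cases $\dist(\mu_\pi)\gg T$.

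The Hecke eigenvalues are multiplicative and satisfy $A_\pi(n_1,n_2)=\overline{A_\pi(n_2,n_1)}=A_{\tilde\pi}(n_2,n_1)$. The Satake parameters at $p$ have absolute values $\varrho_\pi(p),1,\varrho_\pi(p)^{-1}$ with $1\le\varrho_\pi(p)\le p^{1/2}$. We extend $\varrho_\pi$ completely multiplicatively. As a Schur polynomial, $A_\pi(p^k,p^l)$ is a sum of at most $(k+l+1)^3$ monomials of size at most $\varrho_\pi(p)^{k+l}$. Hence
\begin{equation}\label{eq:hecke}
 A_\pi(n_1,n_2)\ll_\varepsilon(n_1n_2)^\varepsilon\varrho_\pi(n_1n_2),\qquad \varrho_\pi(n)\le n^{1/2}.
\end{equation}
The same holds for Eisenstein series.

\subsubsection{The symmetric square $L$-function}
With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, we have by \cite[Propositions 2 and 3]{BC25}
\begin{gather}
 L(s,\pi,\sym)=\zeta(3s)\sum_{b,c\ge1}\frac{A_\pi(b^2,c^2)}{(b^2c)^s}\qquad(\Re s>2),\label{eq:dirichlet}\\
 \Lambda(s,\pi,\sym):=L(s,\pi,\sym)\prod_{i\le j}\Gamma_\R(s-\mu_{\pi,i}-\mu_{\pi,j})=\Lambda(1-s,\tilde\pi,\sym).\label{eq:fe}
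\end{gather}
The function $s(1-s)\Lambda(s,\pi,\sym)$ is entire by a theorem of Grbac \cite{Gr11,Gr15}, which rests on Arthur's classification. (Linn gives another route. By Banks \cite[Theorem 7]{Ba97} the claim holds once the factors at $2$ and $\infty$ are removed. Gan's bound towards the Ramanujan conjecture \cite[Theorem 12.1]{Ga25}, with exponent less than $1/4$, makes these factors holomorphic in $\Re s\ge1/2$. Then \eqref{eq:fe} covers $\Re s<1/2$.) The identity $\Lambda(s,\pi,\sym)=\Lambda(s,\pi\times\pi)/\Lambda(s,\tilde\pi)$ shows that this entire function has finite order, and that there are no poles at $0$ and $1$ unless $\pi$ is self-dual. By Phragm\'en--Lindel\"of, in fixed vertical strips,
\begin{equation}\label{eq:convex}
 s(1-s)L(s,\pi,\sym)\ll(1+|s|+\|\mu_\pi\|)^{O(1)}.
\end{equation}

\subsubsection{Conventions}
We fix a small $\eta>0$ and a large integer $J$, and put
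\[
 Q=T^\eta,\qquad M=T^\delta Q.
\]
Implied constants may depend on $c_1,c_2,\delta,\eta,J$ and on the constants in Definition \ref{def:h}, but exponents written $O(1)$ do not. We write $X\lle Y$ for $X\ll Q^{O(1)}Y$, and $X\approx Y$ for $X\lle Y\lle X$. A quantity is \emph{negligible} if it is $O(T^{-B})$ for any prescribed $B$, once $J$ is large enough in terms of $B$ and $\eta$. It suffices to prove Theorem \ref{thm:main} with an error $\lle T^{8/3+2\delta}$. The Mellin transform is $\tilde f(s)=\int_0^\infty f(y)y^{s-1}\dd y$, and $\tau(n)$ is the number of divisors of $n$.

\section{The Kuznetsov formula}

\subsection{Normalizing factors}\label{sec:norm}
The factors $\CN(\pi)>0$ are those of \cite[Section 3.1]{BB20}, as in \cite{Li26}. For $\pi\in\CB$ we have $\CN(\pi)\asymp\operatorname{res}_{s=1}L(s,\pi\times\tilde\pi)\gg\|\mu_\pi\|^{-O(1)}$ by \cite[Lemma 2]{Bl13}. With Weyl's law \cite{Mi01} this gives
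\begin{equation}\label{eq:weyl}
 \sum_{\pi\in\CB,\ \|\mu_\pi\|\le R}\CN(\pi)^{-1}\ll R^{O(1)}.
\end{equation}
The continuous spectrum has two parts. Minimal Eisenstein series are indexed by $\mu\in\Lambda_0$, and have $\varrho_\pi=1$ and $\CN(\pi)\asymp\prod_{i<j}|\zeta(1+\mu_i-\mu_j)|^2$. Maximal Eisenstein series are indexed by $s\in i\R$ and a Hecke--Maass cusp form $\phi$ for $\SL_2(\Z)$ with spectral parameter $t_\phi$. They have $\mu_\pi=(s+it_\phi,s-it_\phi,-2s)$ and $\CN(\pi)\asymp L(1,\mathrm{Ad}\,\phi)|L(1+3s,\phi)|^2$, and $\varrho_\pi(p)$ is the larger absolute value of the two Satake parameters of $\phi$. In both cases the standard lower bounds on the line $\Re s=1$ \cite{HL94,HR95} give
\begin{equation}\label{eq:eisnorm}
 \CN(\pi)^{-1}\ll_\varepsilon(1+\|\mu_\pi\|)^\varepsilon.
\end{equation}

\subsection{Choice of test function}\label{sec:test}
With $\mathrm{d}\mu=\mathrm{d}\mu_1\mathrm{d}\mu_2$, put
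\[
 \spec(\mu)=-\prod_{i<j}(\mu_i-\mu_j)\tan\Big(\frac\pi2(\mu_i-\mu_j)\Big),\qquad \vol(h)=\int_{\Lambda_0}h(\mu)\spec(\mu)\dd\mu.
\]

\begin{definition}\label{def:h}
In Theorem \ref{thm:main}, $h$ is a $\CW$-invariant function on $\Lambda_{1/2}$, smooth on $\Lambda_0$, such that $h(\mu)\ll_{B,\varepsilon}\dist(\mu)^{-B}$ for $\dist(\mu)\ge T^{\delta+\varepsilon}$ and all $B,\varepsilon>0$, and
\begin{equation}\label{eq:flat}
 \mathcal D_jh\ll_{\mathcal D_j}T^{-j\delta}\quad\text{on }\Lambda_0
\end{equation}
for every homogeneous differential operator $\mathcal D_j$ of order $j\ge0$ with constant coefficients.
\end{definition}

The Kuznetsov formula will be applied to the following functions instead.

\begin{definition}
Let $P(\mu)=\prod_{i\ne j}\prod_{|n|\le J}(\mu_i-\mu_j-n)^J$. We call $H=PH_0$ \emph{admissible} if $H_0$ is entire and $\CW$-invariant and, for all $B,c>0$,
\[
 H_0(\mu)\ll_{B,c}T^{-\deg P}(1+\dist(\mu)/M)^{-B}\qquad(\mu\in\Lambda_c).
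\]
\end{definition}

An admissible $H$ satisfies
\begin{equation}\label{eq:Hbound}
 H(\mu)\ll_B(1+\dist(\mu)/M)^{-B}\quad(\mu\in\Lambda_{1/2}),\qquad \int_{\Lambda_0}|H(\mu)\spec(\mu)\dd\mu|\lle T^{3+2\delta}.
\end{equation}

\subsection{Integral transforms}
For $d\in\Z/2\Z$, represented by $0$ or $1$, let
\[
 \gamma_d(s)=i^d\frac{\Gamma_\R(s+d)}{\Gamma_\R(1-s+d)}=(2\pi)^{-s}\Gamma(s)\big(e^{i\pi s/2}+(-1)^de^{-i\pi s/2}\big).
\]
For $a=(a_0,a_1,a_2,a_3)\in(\Z/2\Z)^4$ put
\[
 G_4^a(s,\mu)=\prod_{j=1}^3\gamma_{a_j}(s-\mu_j),\qquad
 G_6^a(s_1,s_2,\mu)=\frac{\prod_{j=1}^3\gamma_{a_j}(s_1-\mu_j)\gamma_{a_j+a_0}(s_2+\mu_j)}{\gamma_{a_0}(s_1+s_2)}.
\]
Let $\mu\in\Lambda_0$, $R\ge2+2\|\mu\|$ and $A\ge3$. Let $\mathcal C(R)$ be the contour that follows $\Re s=\frac14$ for $|\Im s|\le R$ and $\Re s=\frac14-A$ for $|\Im s|\ge R$, with horizontal segments in between. For positive arguments define
\[
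 K_4^a(y,\mu)=\int_{\mathcal C(R)}G_4^a\,y^{-s}\frac{\mathrm{d}s}{2\pi i},\qquad
 K_6^a(y_1,y_2,\mu)=\int_{\mathcal C(R_1)}\int_{\mathcal C(R_2)}G_6^a\,y_1^{-s_1}y_2^{-s_2}\frac{\mathrm{d}s_2\,\mathrm{d}s_1}{(2\pi i)^2}.
\]
These integrals converge absolutely (see Lemma \ref{lem:deriv}) and do not depend on $R,R_1,R_2,A$. For a rapidly decaying function $F$ on $\Lambda_0$ and $\ell=4,6$, we write $\Phi_\ell^a[F](y)=\int_{\Lambda_0}F(\mu)K_\ell^a(y,\mu)\dd\mu$.

\subsection{Kloosterman sums}
For $D_1\mid D_2$ let
\[
 \tilde S(n_1,n_2,m_1;D_1,D_2)=\sum_{\substack{x\bmod D_1,\ z\bmod D_2\\(x,D_1)=(z,D_2/D_1)=1}}e\Big(\frac{n_1x}{D_1}+\frac{n_2\bar xz}{D_1}+\frac{m_1\bar z}{D_2/D_1}\Big).
\]
For arbitrary $D_1,D_2$ let
\[
 S(n_1,n_2,m_1,m_2;D_1,D_2)=\sum e\Big(\frac{n_1B_1+m_1(Y_1D_2-Z_1B_2)}{D_1}+\frac{n_2B_2+m_2(Y_2D_1-Z_2B_1)}{D_2}\Big).
\]
This sum runs over $B_j,C_j\bmod D_j$ with $(B_j,C_j,D_j)=1$ and
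\begin{equation}\label{eq:plucker}
 D_1C_2+B_1B_2+D_2C_1\equiv0\pmod{D_1D_2},
\end{equation}
and $Y_jB_j+Z_jC_j\equiv1\pmod{D_j}$. It does not depend on the choice of representatives or of $Y_j,Z_j$ \cite[Section 4]{BFG88}.

\subsection{The formula}
For admissible $H$ and positive integers $m_1,m_2,n_1,n_2$, the Kuznetsov formula \cite[Theorems 2--4]{Bu16}, as normalized in \cite[Section 3.4]{BB20}, reads
\begin{equation}\label{eq:kuz}
 \int\overline{A_\pi(m_1,m_2)}A_\pi(n_1,n_2)\frac{H(\mu_\pi)}{\CN(\pi)}\dd\pi=\delta_{m_1,n_1}\delta_{m_2,n_2}\frac{\vol(H)}{192\pi^5}+\Sigma_4+\Sigma_5+\Sigma_6.
\end{equation}
Here $\mathrm{d}\pi$ is counting measure on $\CB$ and a constant multiple of Lebesgue measure on each Eisenstein family, and
\begin{align*}
 \Sigma_4&=\sum_{\epsilon=\pm}\sum_{\substack{D_2\mid D_1\\m_2D_1=n_1D_2^2}}\frac{\tilde S(-\epsilon n_2,m_2,m_1;D_2,D_1)}{D_1D_2}\Phi_{w_4}^\epsilon\Big(\frac{m_1m_2n_2}{D_1D_2}\Big),\\
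 \Sigma_5&=\sum_{\epsilon=\pm}\sum_{\substack{D_1\mid D_2\\m_1D_2=n_2D_1^2}}\frac{\tilde S(\epsilon n_1,m_1,m_2;D_1,D_2)}{D_1D_2}\Phi_{w_5}^\epsilon\Big(\frac{m_1m_2n_1}{D_1D_2}\Big),\\
 \Sigma_6&=\sum_{\epsilon_1,\epsilon_2=\pm}\sum_{D_1,D_2}\frac{S(\epsilon_2n_2,\epsilon_1n_1,m_1,m_2;D_1,D_2)}{D_1D_2}\Phi_{w_6}^{\epsilon_1,\epsilon_2}\Big(\frac{m_1n_2D_2}{D_1^2},\frac{m_2n_1D_1}{D_2^2}\Big).
\end{align*}
With $F=H\spec$, the functions $\Phi_{w_4}^\epsilon$, $\Phi_{w_5}^\epsilon$ and $\Phi_{w_6}^{\epsilon_1,\epsilon_2}$ are linear combinations, with absolute constants as coefficients, of the functions $\Phi_4^a[F]$, $\Phi_4^a[F(-\,\cdot\,)]$ and $\Phi_6^a[F]$ respectively, with $a_1=a_2=a_3$. For $w_4$ and $w_5$ this is \cite[Section 3.3]{BB20}. For $w_6$ it is the formula for the $\CW$-symmetrized kernel in \cite[(16)--(18)]{BZ20}; see also \cite[Section 2.4]{BL24}. The values of the coefficients will not matter.

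\section{Analytic preliminaries}

\subsection{Gamma factors}
The poles of $\gamma_d$ are simple and lie at $s=-d,-d-2,\dots$. The definition gives
\begin{equation}\label{eq:gamma}
 \gamma_{d+1}(s+1)=\frac{is}{2\pi}\gamma_d(s),\qquad \gamma_d(s)\gamma_d(1-s)=(-1)^d,\qquad |\gamma_d(\tfrac12+it)|=1,
\end{equation}
and the Mellin transform of $e(\pm x)$ gives
\begin{equation}\label{eq:tate}
 \frac1{\gamma_d(s)}=\int_0^\infty\big(e(-x)+(-1)^de(x)\big)x^{-s}\dd x\qquad(0<\Re s<1).
\end{equation}
By Stirling's formula, for $s=\sigma+it$ with $\sigma$ bounded and away from the poles,
\begin{equation}\label{eq:stirling}
 \gamma_d(s)\ll(1+|t|)^{\sigma-1/2}.
\end{equation}
For large $|t|$ we also have $(\log\gamma_0)'(s)=\log\frac{|t|}{2\pi}+O(|t|^{-1})$ and $(\log\gamma_0)^{(j)}(s)\ll_j|t|^{1-j}$ for $j\ge2$.

\subsection{Holomorphic approximation}
Let $\mathfrak a=\{x\in\R^3:\sum x_j=0\}$. A \emph{wave packet} is a function $g(\mu)=e^{\xi\cdot\mu}g_0(\mu)$ on $\Lambda_0$, where $\xi\in\mathfrak a$ is bounded, and $g_0$ is smooth, is supported in $\|\mu-\tilde\mu\|\le2M$, and satisfies \eqref{eq:flat}. We put $g^\CW(\mu)=\sum_{w\in\CW}g(w\mu)$ and extend this by zero outside $\Lambda_0$.

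\begin{lemma}\label{lem:packet}
Let $g$ be a wave packet.
\begin{enumerate}[(a)]
 \item There is an admissible $H$ such that $H(\mu)-g^\CW(\mu)\ll_B(T+\|\mu\|)^{-B}$ for all $B$, whenever $\mu\in\Lambda_0$ or $\mu=\mu_\pi$ with $\pi\in\CB$.
 \item If $\|\xi\|\gg1$, then $\vol(g^\CW)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:generic}, both $T^{-3}g_0\spec$ and $T^{\deg P}g_0/P$ satisfy \eqref{eq:flat}. Part (b) follows by repeated integration by parts. In the same way,
\[
 \frac{g(\mu)}{P(\mu)}=\int_{\mathfrak a}\varphi(x)e^{x\cdot\mu}\dd x\quad\text{with}\quad\varphi(x)\ll_BM^2T^{-\deg P}(1+T^\delta\|x-\xi\|)^{-B}.
\]
Fix $\psi\in C_c^\infty(\mathfrak a)$ equal to $1$ on the unit ball. The function $H_1(\mu)=\int\psi(x-\xi)\varphi(x)e^{x\cdot\mu}\dd x$ is entire, and on $\Lambda_0$ it differs from $g/P$ by $O_B(T^{-B})$. It is also the convolution of $g/P$ with an entire function that is $O_{B,c}((1+\|\mu\|)^{-B})$ on each $\Lambda_c$. Thus $H_1(\mu)\ll_{B,c}T^{-\deg P}(1+\|\mu-\tilde\mu\|/M)^{-B}$ on $\Lambda_c$, and $H(\mu)=P(\mu)\sum_wH_1(w\mu)$ is admissible. The bound in (a) follows from the first property of $H_1$ if $\mu\in\Lambda_0$ and $\|\mu\|\le2T$. In the remaining cases $g^\CW(\mu)=0$ and $\dist(\mu)\gg T+\|\mu\|$, so it follows from \eqref{eq:Hbound}.
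\end{proof}

\section{Approximate functional equation}
Fix $w_0\in C_c^\infty([\frac12,2])$ with $\sum_Cw_0(c/C)=1$ for $c\ge1$, where $C$ runs over $1,2,4,\dots$. Put
\[
 w_u(x)=x^{-1/2-u}w_0(x),\qquad \mathrm{d}\nu(u)=\zeta(\tfrac32+3u)e^{u^2}\frac{\mathrm{d}u}{2\pi iu},\qquad \CX(u,\mu)=T^{-6u}\prod_{i\le j}\gamma_0(\tfrac12+u+\mu_i+\mu_j).
\]
Let $\mathcal L$ be the segment $\Re u=\eta$, $|\Im u|\le\log T$.

\begin{lemma}\label{lem:afe}
If $\pi\in\CB$ and $\dist(\mu_\pi)\le2M$, then up to a negligible error $L(1/2,\pi,\sym)$ equals
\[
 \sum_{b^2C\le QT^3}\int_{\mathcal L}\frac1{b\sqrt C}\sum_cw_u\Big(\frac cC\Big)\Big(A_\pi(b^2,c^2)+\CX(u,\mu_\pi)\overline{A_\pi(b^2,c^2)}\Big)\Big(\frac{T^3}{b^2C}\Big)^u\dd\nu(u).
\]
\end{lemma}

\begin{proof}
Such a $\pi$ has $\mu_\pi\in\Lambda_0$ and is not self-dual, so its $L$-function is entire. The residue theorem and \eqref{eq:fe} give
\[
 L(1/2,\pi,\sym)=\int_{(2)}\Big(L(\tfrac12+u,\pi,\sym)+\CX(u,\mu_\pi)L(\tfrac12+u,\tilde\pi,\sym)\Big)T^{3u}e^{u^2}\frac{\mathrm{d}u}{2\pi iu}.
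\]
Insert \eqref{eq:dirichlet} and the partition of unity. For bounded $\Re u\ge0$, the function $\CX(u,\mu_\pi)$ is holomorphic and $\ll(1+|u|)^{6\Re u}$. The terms with $b^2C>QT^3$ are negligible, as we see by moving the contour far to the right and using \eqref{eq:hecke}. In the other terms we move it to $\Re u=\eta$, where the factor $e^{u^2}$ makes the part outside $\mathcal L$ negligible.
\end{proof}

As Linn observed, the phase of $\CX$ is almost linear near $\tilde\mu$.

\begin{lemma}\label{lem:root}
Let $g_0$ be a wave packet with $\xi=0$, and let $u\in\mathcal L$. Then $g_0\,\CX(u,\cdot)$ is a wave packet with $\|\xi\|\asymp1$, uniformly in $u$.
\end{lemma}

\begin{proof}
We have $\CX(u,\mu)=T^{-6u}\prod_k\gamma_0(\frac12+u+2\mu_k)\gamma_0(\frac12+u-\mu_k)$, which is bounded on the support of $g_0$. There the logarithm of the $k$-th factor has first derivative $\log(2|\tilde\mu_k|/\pi)+O(M/T)$ with respect to $\mu_k$, and $j$-th derivative $O_j(T^{1-j})$ for $j\ge2$. Put $\xi_k=\log|\tilde\mu_k|-\frac13\sum_l\log|\tilde\mu_l|$. Since $\sum\mu_k=0$ and $M/T\le T^{-\delta}$, the function $e^{-\xi\cdot\mu}\CX(u,\mu)$ satisfies \eqref{eq:flat} on this support. We have $\|\xi\|\ll1$ by \eqref{eq:generic}. The largest $|\tilde\mu_k|$ is the sum of the other two, so $\max\xi_k-\min\xi_k\ge\log2$.
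\end{proof}

\section{Key lemmata on the weight functions}
We begin with rough bounds for derivatives, which come from estimating the defining integrals trivially.

\begin{lemma}\label{lem:deriv}
Let $\mu\in\Lambda_0$.
\begin{enumerate}[(a)]
 \item If $R\ge2+2\|\mu\|$ and $y\le R^3$, then $y^j\partial_y^jK_4^a(y,\mu)\ll_j(R/y)^{1/4}R^j$.
 \item If $R_1\ge R_2\ge2+2\|\mu\|$ and $y_i\le R_i^3/R_1$ for $i=1,2$, then
 \[
  y_1^{j_1}y_2^{j_2}\partial_{y_1}^{j_1}\partial_{y_2}^{j_2}K_6^a(y_1,y_2,\mu)\ll_{j_1,j_2}(y_1y_2)^{-1/4}R_1^{j_1+1}R_2^{j_2+1}.
 \]
\end{enumerate}
In particular, both kernels are bounded by a fixed polynomial in $\|\mu\|$, the arguments, and their reciprocals.
\end{lemma}

\begin{proof}
(a) Take $A=j+3$. By \eqref{eq:stirling}, the central segment contributes
\[
 \ll y^{-1/4}R^j\int_{-R}^R\sum_k(1+|it-\mu_k|)^{-3/4}\dd t\ll(R/y)^{1/4}R^j.
\]
On the rest of the contour, put $\theta=|\Im s|/R\ge1$ and $\alpha=\frac14-\Re s$. There $G_4^ay^{-s}\ll y^{-1/4}R^{-3/4}\theta^{-3\alpha}$, which gives the same bound.

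(b) Take $A=j_1+j_2+3$. Put $\alpha_i=\frac14-\Re s_i$, $\theta_i=\max(1,|\Im s_i|/R_i)$ and $\theta=\max(\theta_1,\theta_2)$. By \eqref{eq:gamma} and \eqref{eq:stirling}, the three factors of the numerator of $G_6^a$ that involve $s_i$ contribute $\ll(R_i\theta_i)^{-3\alpha_i}$, and $1/\gamma_{a_0}(s_1+s_2)\ll(R_1\theta)^{\alpha_1+\alpha_2}$. Hence
\[
 (y_1y_2)^{1/4}G_6^a\,y_1^{-s_1}y_2^{-s_2}\ll\prod_{i=1}^2\Big(\frac{y_iR_1\theta}{R_i^3\theta_i^3}\Big)^{\alpha_i}\le\prod_{i=1}^2\Big(\frac\theta{\theta_i^3}\Big)^{\alpha_i}\le\theta^{-A},
\]
because $\theta=\theta_i>1$ forces $\alpha_i=A$. Differentiation multiplies the integrand by $O((R_1\theta)^{j_1}(R_2\theta)^{j_2})$, and the claim follows.
\end{proof}

After integrating against $f_1,f_2\in C_c^\infty(\R^+)$ we may straighten the contours:
\begin{equation}\label{eq:weak}
 \iint K_6^a(y_1,y_2,\mu)f_1(y_1)f_2(y_2)\dd y_1\dd y_2=\int_{(\frac14)}\int_{(\frac14)}G_6^a(s_1,s_2,\mu)\tilde f_1(1-s_1)\tilde f_2(1-s_2)\frac{\mathrm{d}s_1\,\mathrm{d}s_2}{(2\pi i)^2}.
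\end{equation}
The same holds for $K_4^a$, on any line $\Re s>0$. The next lemma will truncate the sums over moduli.

\begin{lemma}\label{lem:trunc}
Let $H$ be admissible and $F=H\spec$. Then
\begin{align*}
 \Phi_4^a[F](y)&\ll(T+y+y^{-1})^{O(1)}(y/T^3)^{2J/3},\\
 \Phi_6^a[F](y_1,y_2)&\ll(T+y_1+y_2+y_1^{-1}+y_2^{-1})^{O(1)}\big(\min(y_1^2y_2,y_1y_2^2)/T^6\big)^{J/3}.
\end{align*}
The same bounds hold for $F(-\,\cdot\,)$.
\end{lemma}

\begin{proof}
For $j=1,2,3$, let $\omega_j\in\mathfrak a$ have $j$-th coordinate $\frac23$ and other coordinates $-\frac13$. Let $a(j)$ be obtained from $a$ by changing every entry except $a_j$, and put $\Pi_j(\mu)=\prod_{k\ne j}(\mu_j-\mu_k)$. The first identity in \eqref{eq:gamma} gives
\begin{align*}
 -4\pi^2G_4^{a(j)}(s+\tfrac23,\mu+\omega_j)&=G_4^a(s,\mu)\prod_{k\ne j}(s-\mu_k),\\
 -4\pi^2G_6^{a(j)}(s_1+\tfrac23,s_2+\tfrac13,\mu+\omega_j)&=G_6^a(s_1,s_2,\mu)\frac{s_2+\mu_j}{s_1+s_2}\prod_{k\ne j}(s_1-\mu_k).
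\end{align*}
Divide by $\Pi_j(\mu)$ and sum over $j$. Lagrange interpolation of the polynomials $1$ and $s_2+x$ at $x=\mu_1,\mu_2,\mu_3$ shows that the right-hand sides add up to $G_4^a$ and $G_6^a$. Define $F_j$ by $F_j(\mu+\omega_j)=-4\pi^2F(\mu)/\Pi_j(\mu)$. We claim that
\begin{equation}\label{eq:rec}
 \Phi_4^a[F](y)=y^{2/3}\sum_j\Phi_4^{a(j)}[F_j](y),\qquad
 \Phi_6^a[F](y_1,y_2)=y_1^{2/3}y_2^{1/3}\sum_j\Phi_6^{a(j)}[F_j](y_1,y_2).
\end{equation}

Both sides are continuous, so it suffices to compare them after integration against test functions. Integrate \eqref{eq:weak} against $F(\mu)$ and insert the three-term expression for $G_6^a$. In the $j$-th term, move $\mu$ from $\Lambda_0$ to $\Lambda_0-\omega_j$. The arguments of the gamma factors in the numerator keep real part at least $\frac14$, and the zeros of $P$ cancel the poles of $\spec/\Pi_j$, so no pole is crossed. After renaming variables we obtain
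\[
 \sum_j\int_{\Lambda_0}F_j(\mu)\int_{(\frac7{12})}\int_{(\frac{11}{12})}G_6^{a(j)}(s_1,s_2,\mu)\tilde f_1(\tfrac53-s_1)\tilde f_2(\tfrac43-s_2)\frac{\mathrm{d}s_1\,\mathrm{d}s_2}{(2\pi i)^2}\dd\mu.
\]
Now move $s_1$ and then $s_2$ back to real part $\frac14$. The only possible pole is at $s_1+s_2=1$, and it occurs when $a_0=1$. By the second identity in \eqref{eq:gamma}, the numerator of $G_6^{a(j)}$ there equals $(-1)^{a_1+a_2+a_3}$, independently of $j$ and $\mu$. The residues therefore add up to a multiple of
\[
 \sum_j\int_{\Lambda_0}F_j(\mu)\dd\mu=-4\pi^2\int_{\Lambda_0}F(\mu)\sum_j\frac1{\Pi_j(\mu)}\dd\mu=0.
\]
By \eqref{eq:weak}, what remains is the right-hand side of \eqref{eq:rec} integrated against $f_1f_2$. The proof for $\Phi_4^a$ is the same, with no pole to cross.

We apply \eqref{eq:rec} $J$ times. In terms of the original variable $\mu$, all contours stay in $|\Re(\mu_i-\mu_j)|\le J$. Each step divides by two distinct linear forms $\mu_j-\mu_k-n$ with $|n|\le J$. Since $P$ vanishes to order $2J$ on each of these hyperplanes, every step is permitted. We end with $3^J$ functions that are constant multiples of translates of $H_0P_1\spec$, where $P_1$ is a polynomial of degree $\deg P-2J$ that still cancels the poles of $\spec$ in this region. On $\Lambda_0$ these functions are $\ll_BT^{3-2J}(1+\dist(\mu)/M)^{-B}$. The last sentence of Lemma \ref{lem:deriv} now gives the bound for $\Phi_4^a$, and the bound for $\Phi_6^a$ with $y_1^2y_2$ in place of the minimum.

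Finally, $H(-\mu)$ is admissible for the centre $-\tilde\mu$, and $K_6^a(y_1,y_2,\mu)=K_6^{a'}(y_2,y_1,-\mu)$ with $a'=a+(0,a_0,a_0,a_0)$. This gives the remaining assertions.
\end{proof}

The last lemma supplies all the cancellation that we need from the long element kernel.

\begin{lemma}\label{lem:L2}
Let $\mu\in\Lambda_0$, and let $f$ be bounded and measurable with compact support in $\R^+$. Then
\[
 \int_0^\infty\Big|\int_0^\infty K_6^a(y_1,y_2,\mu)f(y_1)\dd y_1\Big|^2\dd y_2\le4\int_0^\infty|f(y)|^2\dd y.
\]
\end{lemma}

\begin{proof}
By duality and density it suffices to bound \eqref{eq:weak} by $2\|f_1\|_2\|f_2\|_2$. Put
\[
 \varphi_1(x)=\int_{(\frac14)}\tilde f_1(1-s)\prod_j\gamma_{a_j}(s-\mu_j)\,x^{-s}\frac{\mathrm{d}s}{2\pi i},\qquad
 \varphi_2(x)=\int_{(\frac14)}\tilde f_2(1-s)\prod_j\gamma_{a_j+a_0}(s+\mu_j)\,x^{-s}\frac{\mathrm{d}s}{2\pi i}.
\]
We may move both contours to $\Re s=\frac12$, where the gamma factors have absolute value $1$. Hence $\|\varphi_i\|_2=\|f_i\|_2$ by Plancherel's theorem. Now insert \eqref{eq:tate} for $1/\gamma_{a_0}(s_1+s_2)$ in \eqref{eq:weak}. On $\Re s=\frac12$, the partial integrals $\int_0^X$ in \eqref{eq:tate} are $O(1+|s|)$ uniformly in $X$, so dominated convergence lets us change the order of integration. Thus \eqref{eq:weak} equals
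\[
 \int_0^\infty\varphi_1(x)\varphi_2(x)\big(e(-x)+(-1)^{a_0}e(x)\big)\dd x,
\]
and Cauchy--Schwarz completes the proof.
\end{proof}

\section{Gauss and Ramanujan sums}
Let $s_D^2$ be the largest square dividing $D$. We use that the Ramanujan sum $\sum^*_{z\bmod D}e(nz/D)$ is at most $(n,D)\le\sum_{d\mid(n,D)}d$ in absolute value.

\begin{lemma}\label{lem:S4}
If $m_2E=b^2D$, then
\[
 \sum_{c\bmod D}\tilde S(\pm c^2,m_2,m_1;D,DE)\ll m_1\tau(E)D^{5/2}.
\]
\end{lemma}

\begin{proof}
Since $m_2/D=b^2/E$, the summand of $\tilde S$ depends on $z$ only modulo $E$. Choose representatives $z$ coprime to $DE$, and substitute $x\mapsto xz^2$ and $c\mapsto c\bar z$. The sum becomes
\[
 D\sideset{}{^*}\sum_{x\bmod D}\ \sum_{c\bmod D}e\Big(\frac{\pm c^2x}D\Big)\sideset{}{^*}\sum_{z\bmod E}e\Big(\frac{(b^2\bar x+m_1)\bar z}E\Big).
\]
The Gauss sum is at most $\sqrt{2D}$. For $d\mid E$, the congruence $b^2\bar x+m_1\equiv0\pmod d$ is soluble only if $(b^2,d)\mid m_1$. It then fixes $\bar x$ modulo $d/(b^2,d)$, which divides $D$, so it has at most $m_1D/d$ solutions. Hence the absolute values of the Ramanujan sums add up to at most $m_1\tau(E)D$.
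\end{proof}

\begin{lemma}\label{lem:S6}
For all integers $k,n,m_1,m_2$,
\[
 \frac1D\sum_{c\bmod D}S(\pm c^2,n,m_1,m_2;D,D_2)e\Big(\frac{kc}D\Big)\ll_\varepsilon D_2^3\,s_DD^\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $z$ be coprime to $DD_2$. Multiplying $B_1,C_1,C_2$ by $z$ in the definition of $S$ shows that
\[
 S(zn_1,n,m_1,m_2;D,D_2)=S(n_1,n,zm_1,m_2;D,D_2).
\]
So the substitution $c\mapsto zc$ in our sum multiplies the numerator
\[
 q(c)=\pm B_1c^2+kc+m_1(Y_1D_2-Z_1B_2)
\]
of the fraction with denominator $D$ by $z$, and leaves the fraction with denominator $D_2$ unchanged. Averaging over $z\in(\Z/D\Z)^\times$ produces Ramanujan sums, and bounds the left-hand side by
\[
 \frac1{D\,|(\Z/D\Z)^\times|}\sum_{B_1,C_1,B_2,C_2}\ \sum_{d\mid D}d\cdot\#\{c\bmod D:d\mid q(c)\}.
\]
By \eqref{eq:plucker}, the other variables determine $C_1$, so the outer sum has at most $DD_2^2$ terms. The same congruence and $(B_1,C_1,D)=1$ imply $(B_1,D)\mid D_2$.

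Suppose that $d\mid q(c_0)$. If also $d\mid q(c)$, then $d=d_1d_2$ with $d_1\mid c-c_0$ and $d_2\mid\pm B_1(c+c_0)+k$. For a given factorization this fixes $c$ modulo $d_1$ and modulo $d_2/(B_1,d_2)$. That leaves at most $(B_1,d_2)(d_1,d_2)\le D_2s_D$ classes modulo $d$. The sum over $d$ is therefore at most $\tau(D)^2DD_2s_D$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sD}
If $N\ge1$ and $\mathcal I\subset[N,2N]$ is an interval of length at most $\Delta$, then $\sum_{D\in\mathcal I}s_D\ll\Delta\log2N+N^{2/3}$.
\end{lemma}

\begin{proof}
Write $D=r^2f$ with $r=s_D$. If $r\le N^{1/3}$ we sum over $f$ first. Otherwise $f\le2N^{1/3}$, and we sum over $r$ first. This gives the bound
\[
 \sum_{r\le N^{1/3}}r\Big(\frac\Delta{r^2}+1\Big)+\sum_{f\le2N^{1/3}}\sqrt{\frac Nf}\Big(\frac\Delta{\sqrt{Nf}}+1\Big)\ll\Delta\log2N+N^{2/3}.\qedhere
\]
\end{proof}

\section{Proof of Theorem 1}
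Let $\chi$ be a fixed smooth function on $\Lambda_0$ that is $1$ for $\|\mu\|\le1$ and $0$ for $\|\mu\|\ge2$. Then $g_0(\mu)=h(\mu)\chi((\mu-\tilde\mu)/M)$ is a wave packet with $\xi=0$. By Definition \ref{def:h}, \eqref{eq:hecke}, \eqref{eq:convex} and \eqref{eq:weyl}, we may replace $h$ by $g_0^\CW$ on both sides of Theorem \ref{thm:main} with negligible error.

Let $g$ be any wave packet and let $b^2C\le QT^3$. Let $w$ be smooth and supported in $[\frac12,2]$, with $w^{(j)}\ll_jQ^j$. Put
\[
 \CM_{b,C}(g,w;m_1,m_2)=\frac1{b\sqrt C}\sum_cw\Big(\frac cC\Big)\sum_{\pi\in\CB}\overline{A_\pi(m_1,m_2)}A_\pi(b^2,c^2)\frac{g^\CW(\mu_\pi)}{\CN(\pi)}.
\]
By Lemma \ref{lem:afe}, the moment equals, up to a negligible error,
\begin{equation}\label{eq:moment}
 \sum_{b^2C\le QT^3}\int_{\mathcal L}\Big(\CM_{b,C}(g_0,w_u;m_1,m_2)+\overline{\CM_{b,C}(g_u^*,\overline{w_u};m_2,m_1)}\Big)\Big(\frac{T^3}{b^2C}\Big)^u\dd\nu(u).
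\end{equation}
Here $g_u^*=\overline{g_0\,\CX(u,\cdot)}$ is a wave packet with $\|\xi\|\asymp1$, by Lemma \ref{lem:root}. We shall prove that for all such $g,w,b,C$ and $m_1,m_2\le Q$,
\begin{equation}\label{eq:goal}
 \CM_{b,C}(g,w;m_1,m_2)-\frac{\vol(g^\CW)}{192\pi^5}\sum_c\frac{w(c/C)}{b\sqrt C}\delta_{m_1,b^2}\delta_{m_2,c^2}\lle\frac{T^{8/3+2\delta}}b.
\end{equation}
These errors contribute $\lle T^{8/3+2\delta}$ to \eqref{eq:moment}. In proving \eqref{eq:goal} we may replace $g^\CW$ by an admissible $H$, by Lemma \ref{lem:packet}(a) and \eqref{eq:weyl}.

\subsection{Adding the rest of the spectrum}
Let $\pi$ be a maximal Eisenstein series attached to $\phi$, and let $\lambda_\phi$ denote the Hecke eigenvalues of $\phi$. If $\varrho_\pi(p)>1$, the Satake parameters of $\phi$ at $p$ are real and have the same sign, so $\varrho_\pi(p^k)\le|\lambda_\phi(p^k)|$. Hence $\varrho_\pi(c)^2\le\sum_{d\mid c}\lambda_\phi(d)^2$. Iwaniec's bound $\sum_{d\le x}\lambda_\phi(d)^2\ll_\varepsilon t_\phi^\varepsilon x$ \cite[Lemma 1]{Iw92} and \eqref{eq:hecke} now give
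\[
 \frac1{b\sqrt C}\sum_{c\le2C}|A_\pi(m_1,m_2)A_\pi(b^2,c^2)|\lle(1+\|\mu_\pi\|)^\eta\sqrt C\lle(1+\|\mu_\pi\|)^\eta\frac{T^{3/2}}b.
\]
This also holds for minimal Eisenstein series, where $\varrho_\pi=1$. There are $O(1+t)$ forms $\phi$ with $|t_\phi-t|\le1$. So by \eqref{eq:eisnorm} and \eqref{eq:Hbound}, adding the continuous spectrum changes $\CM_{b,C}$ by $\lle TM^2\cdot T^{3/2}/b\lle T^{5/2+2\delta}/b$.

\subsection{Applying Kuznetsov}
We apply \eqref{eq:kuz} with $(n_1,n_2)=(b^2,c^2)$. The diagonal gives the term subtracted in \eqref{eq:goal}. To each term of $\Sigma_4$ and $\Sigma_5$ we attach the number $\lambda=(y/T^3)^2$, where $y$ is the argument of the transform. To each term of $\Sigma_6$ we attach $\lambda=\min(y_1^2y_2,y_1y_2^2)/T^6$, where
\begin{equation}\label{eq:y}
 y_1^2y_2=\frac{m_1^2m_2b^2c^4}{D_1^3},\qquad y_1y_2^2=\frac{m_1m_2^2b^4c^2}{D_2^3}.
\end{equation}
In $\Sigma_4$ and $\Sigma_6$ we evaluate $\lambda$ at $c=C$, so that it does not depend on $c$.

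If $\lambda<1/Q$, then $D_1$, $D_2$, the arguments and their reciprocals are all $\ll(T/\lambda)^{O(1)}$. By Lemma \ref{lem:trunc} and the trivial bound for Kloosterman sums, a dyadic range of such $\lambda$ contributes $\ll T^{O(1)}\lambda^{J/3-O(1)}$. So we may discard all terms with $\lambda<1/Q$.

In the remaining finite sums we pull out the integral over $\mu$. The range $\|\mu\|>2T$ is negligible by \eqref{eq:Hbound} and Lemma \ref{lem:deriv}. Fix $\mu\in\Lambda_0$ with $\|\mu\|\le2T$, the signs, and the parities $a$, and drop $\mu$ and $a$ from the notation. Let $\mathcal S_4,\mathcal S_5,\mathcal S_6$ be the sums
\[
 \frac1{b\sqrt C}\sum_cw\Big(\frac cC\Big)\Sigma_\ell\qquad(\ell=4,5,6),
\]
restricted to $\lambda\ge1/Q$ and with $K_4,K_4,K_6$ in place of the transforms. By \eqref{eq:Hbound}, the estimate \eqref{eq:goal} follows once we show
\begin{equation}\label{eq:pointwise}
 \mathcal S_4,\ \mathcal S_5,\ \mathcal S_6\lle T^{-1/3}/b.
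\end{equation}

\subsection{The diagonal}
We first deduce the theorem from \eqref{eq:goal}. The diagonal terms with $g=g_u^*$ are negligible by Lemma \ref{lem:packet}(b). Those with $g=g_0$ occur only if $m_1$ and $m_2$ are squares, and then they contribute
\[
 \frac{\vol(g_0^\CW)}{192\pi^5(m_1^2m_2)^{1/4}}\int_{\mathcal L}\Big(\frac{T^3}{m_1\sqrt{m_2}}\Big)^u\dd\nu(u)
\]
to \eqref{eq:moment}. Extend $\mathcal L$ to a full line and move it to $\Re u=-1/9$. The integral equals $\zeta(3/2)+O(QT^{-1/3})$. Since $\vol(g_0^\CW)\lle T^{3+2\delta}$, we obtain the main term of Theorem \ref{thm:main} with an error $\lle T^{8/3+2\delta}$. It remains to prove \eqref{eq:pointwise}.

\subsection{The Voronoi elements}

\subsubsection{Bounding $\mathcal S_5$}
Here
\[
 T^3\lle y=\frac{m_1^2m_2b^2}{c^2D_1^3}\lle\frac{T^3}{(cD_1)^3}.
\]
So there are $\lle1$ terms, and $y\approx T^3$ in each of them. Lemma \ref{lem:deriv}(a) with $R\approx T$ gives $K_4(y)\lle T^{-1/2}$. Since $|\tilde S|\le D_1D_2$, we get $\mathcal S_5\lle T^{-1/2}/b$.

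\subsubsection{Bounding $\mathcal S_4$}
Write $D_2=D$ and $D_1=DE$, so that $m_2E=b^2D$. The argument of $K_4$ is $Y(c/C)^2$, where
\[
 Y=\frac{m_1m_2^2C^2}{b^2D^3}\gge T^3.
\]
Thus $D\lle C^{2/3}/T$, and in particular $C\gge T^{3/2}$. Poisson summation in $c$ modulo $D$ gives
\[
 \mathcal S_4=\frac1{b\sqrt C}\sum_D\frac C{D^3E}\sum_{k\in\Z}\ \sum_{c\bmod D}\tilde S(\pm c^2,m_2,m_1;D,DE)e\Big(\frac{kc}D\Big)\int w(x)K_4(Yx^2)e\Big(-\frac{kCx}D\Big)\dd x.
\]
Lemma \ref{lem:deriv}(a) applies with some $R\approx Y^{1/3}$, and $C/(DR)\gge C^{1/3}\gge T^{1/2}$. Integration by parts shows that the terms $k\ne0$ are negligible. For $k=0$, the last identity in \eqref{eq:gamma} gives
\[
 \int w(x)K_4(Yx^2)\dd x=\int_{(\frac12)}\tilde w(1-2s)G_4(s)Y^{-s}\frac{\mathrm{d}s}{2\pi i}\lle Y^{-1/2}\le\frac{bD^{3/2}}C.
\]
With Lemma \ref{lem:S4} we conclude that
\[
 \mathcal S_4\lle\frac1{b\sqrt C}\sum_{D\lle C^{2/3}/T}\frac C{b^2D^4}\cdot D^{5/2}\cdot\frac{bD^{3/2}}C\lle\frac{C^{1/6}}{b^2T}\lle\frac{T^{-1/2}}b.
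\]

\subsection{The long Weyl element}
By \eqref{eq:y}, the conditions $\lambda\ge1/Q$ and $b^2C\le QT^3$ force
\[
 D_2\lle1,\qquad b^2C\approx T^3,\qquad D_1\lle C/T\lle T^2.
\]
We may therefore fix $D_2$ and restrict $D=D_1$ to a dyadic range $N\le D<2N$. Put
\[
 U=C/N\gge T,\qquad \beta_1=m_1D_2\approx1,\qquad \beta_2=m_2b^2/D_2^2\approx b^2.
\]
By Poisson summation in $c$ modulo $D$ and Lemma \ref{lem:S6}, this part of $\mathcal S_6$ is
\begin{equation}\label{eq:S6}
 \lle T^{-3/2}\sum_{k\in\Z}\sum_{N\le D<2N}s_D|I_k(D)|,\qquad I_k(x)=\int w\Big(\frac{vx}C\Big)K_6(\beta_1v^2,\beta_2x)e(-kv)\dd v.
\end{equation}

\subsubsection{The integral}
Let $N\le x\le3N$. Then $U/6\le v\le2U$, and the arguments of $K_6$ are $y_1\approx U^2$ and $y_2\approx b^2N\approx T^3/U$. Hence Lemma \ref{lem:deriv}(b) applies with $R_1=Q^{2\alpha}U$ and $R_2=Q^\alpha T$, for a sufficiently large absolute constant $\alpha$. This has two consequences. First, integration by parts shows that the terms with $|k|>Q^{2\alpha+1}$ are negligible, so it suffices to treat a single $k$. Second,
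\begin{equation}\label{eq:Ider}
 I_k^{(j)}(x)\ll_jT^{O(1)}(R_2/N)^j.
\end{equation}

To bound $I_k$ in mean square, we separate the variables by Mellin inversion:
\[
 I_k(x)=\frac1{2\pi}\int_\R\tilde w(it)\Big(\frac xC\Big)^{-it}\int_{U/6}^{2U}K_6(\beta_1v^2,\beta_2x)v^{-it}e(-kv)\dd v\dd t.
\]
The inner integral is $\int K_6(y_1,\beta_2x)f(y_1)\dd y_1$ for a function $f$, independent of $x$, with
\[
 \|f\|_2^2=\int_{U/6}^{2U}\frac{\mathrm{d}v}{2\beta_1v}\ll1.
\]
Since $\int|\tilde w(it)|\dd t\lle1$, Minkowski's inequality and Lemma \ref{lem:L2} give
\begin{equation}\label{eq:meansq}
 \int_N^{3N}|I_k(x)|^2\dd x\lle\beta_2^{-1}\lle b^{-2}.
\end{equation}

\subsubsection{The sum over $D$}
We pass from the sum to an integral, in the manner of Gallagher's proof of the large sieve \cite{Gal67}. Let $\Delta=N/(QR_2)\approx N/T$. Fix a polynomial $p$ with $\int_0^1p(t)\dd t=1$ and $\int_0^1t^jp(t)\dd t=0$ for $1\le j<J$. By Taylor's theorem and \eqref{eq:Ider},
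\[
 I_k(D)=\int_0^1I_k(D+\Delta t)p(t)\dd t+O(T^{O(1)}Q^{-J}).
\]
Therefore, up to a negligible error,
\[
 \sum_{N\le D<2N}s_D|I_k(D)|\ll\int_N^{3N}|I_k(x)|\sigma(x)\dd x,\qquad \sigma(x)=\frac1\Delta\sum_{\substack{N\le D<2N\\x-\Delta\le D\le x}}s_D.
\]
Lemma \ref{lem:sD} gives $\int\sigma\lle N$ and $\sup\sigma\lle1+TN^{-1/3}$. Since $N\lle T^2$, we get
\[
 \int\sigma(x)^2\dd x\lle N+TN^{2/3}\lle T^{7/3}.
\]
By Cauchy--Schwarz and \eqref{eq:meansq}, the sum over $D$ is $\lle T^{7/6}/b$. Inserting this into \eqref{eq:S6} yields $\mathcal S_6\lle T^{-1/3}/b$. This proves \eqref{eq:pointwise}, and with it Theorem \ref{thm:main}. \qed

\end{document}
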